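\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,bm}
\newcommand{\Om}{\bm{\Omega}}
\newcommand{\ep}{\bm{\epsilon}}
\newcommand{\bE}{\bm{\mathcal E}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Global Polarization of Photons from Rotating Strongly Coupled Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
The circular polarization of thermal photons is derived to first order in gradients for an arbitrary flow of a neutral plasma. Its soft limit is nonzero and independent of the coupling. In a strongly coupled plasma with a gravity dual it is fixed at all energies by the unpolarized spectrum, and the mean product of photon helicity and momentum equals $4/3$ of the mean vorticity. In $\mathcal N=4$ Yang--Mills theory it is proved to exceed the ideal gas value at every energy.
\end{abstract}

\maketitle

\section{Introduction}

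Noncentral heavy ion collisions create deconfined matter with a large angular momentum, and one aim of polarization studies is to learn how strongly this matter is coupled. Troshin \cite{troshin} argued that a liquid of small viscosity rotates as a whole and converts no orbital momentum into spin, so that it should give directed flow but no global polarization. Global polarization of $\Lambda$ hyperons has since been observed \cite{star}. It is described by an equilibrium formula derived for free particles \cite{bec}. Much less is known about what a strongly coupled liquid should give.

Thermal photons allow this question to be answered without a model of hadronization. Consider a fluid element with temperature $T$ and vorticity $\Om=\frac12\nabla\times\bm v$. Let $G(\nu)$ be its invariant emission rate for photons of rest frame energy $\nu$, and let $n=1/(e^{\nu/T}-1)$. We show that the photons emitted in the direction $\hat{\bm k}$ have circular polarization $\Phi(\nu)\,\hat{\bm k}\cdot\Om$, where
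\begin{align}
&\Phi=\frac2\nu+\frac1{2T}+O(\nu) &&\text{at any coupling,}\label{soft}\\
&\Phi=-\frac{\partial}{\partial\nu}\ln\frac{G(\nu)}{\nu^2} &&\text{at all $\nu$ in a holographic plasma,}\label{strong}\\
&\frac1\nu<\Phi-\frac{1+n}{T}<\frac3\nu &&\text{in strongly coupled $\mathcal N=4$ theory.}\label{bounds}
\end{align}
An ideal photon gas has $\Phi=(1+n)/T$. The photons from the strongly coupled $\mathcal N=4$ liquid are thus more polarized than those of an ideal gas.

\section{Photon polarization and vorticity of the plasma}

Circularly polarized photons were proposed in \cite{ipp} as a signal of the quark polarization predicted in \cite{liang}. Later work treated the rotating photon gas \cite{yam}, the helicity of dileptons from a vortical plasma at one loop \cite{dong}, and perturbative corrections to quark polarization \cite{fpy}. At strong coupling, the photon polarization due to axial charge and the shear correction to the rate are known \cite{mamo}. Holographic spectral functions of a probe baryon and of $J/\psi$ in rotating matter have been studied in \cite{lilin,sheng}.

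Two recent papers are closest to our problem. Tuchin \cite{tuchin} obtained the polarization-summed photon spectrum of a rotating cylinder, assuming that rotation leaves the comoving current correlator unchanged. Fang and Pu \cite{fangpu} derived the fluctuation--dissipation relation for vector fields in a rotating state, which leaves the spectral function undetermined. We need the dependence of that function on rotation. We also need to pass from rigid rotation to a finite fireball with a general flow, and we begin with this step.

We make two assumptions throughout.
\begin{enumerate}
\item[(i)] The interactions conserve $C$, $P$ and $T$. There are no net charges and no external fields, and we work to lowest order in the electric charge $e$.
\item[(ii)] At fixed photon momentum the current correlator has a local, Lorentz covariant expansion in derivatives of the flow velocity $u^\mu(x)$ and of $T(x)$.
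\end{enumerate}
Assumption (ii) is the usual basis for combining thermal rates and their viscous corrections with hydrodynamics. It requires the flow to vary little over the wavelength and the formation length of the photon.

The metric is $(-+++)$. A photon of momentum $k=(\omega,\bm k)$ and helicity $\lambda=\pm1$ has the wave function $A_\mu=\epsilon_\mu e^{ik\cdot x}$, and $\nu=-k\cdot u$. The yield is \cite{mt}
\begin{equation}
\omega\frac{dN_\lambda}{d^3k}=\frac{e^2}{2(2\pi)^3}\langle O^\dagger O\rangle,
\qquad O=\int d^4x\,A^*_\mu j^\mu .
\end{equation}
Put $\mathcal J^\mu(x)=\langle O^\dagger j^\mu(x)\rangle$. This current is conserved and does not change under $\epsilon\to\epsilon+ck$.

The integrand of $\langle O^\dagger O\rangle=\int A^*\cdot\mathcal J$ does change under this replacement, so it depends on the frame in which $\epsilon$ is chosen. To remove the dependence, define
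\begin{equation}\label{At}
\tilde A_\mu=A_\mu+i\partial_\mu\big(\psi e^{ik\cdot x}\big)
=\big(\epsilon_\mu-\psi k_\mu+i\partial_\mu\psi\big)e^{ik\cdot x},
\qquad \psi=\frac{\epsilon\cdot u}{k\cdot u},
\end{equation}
with $u$ continued smoothly outside the fireball. The replacement shifts $\psi$ by the constant $c$ and leaves $\tilde A$ unchanged. Since $\partial\cdot\mathcal J=0$, we have exactly
\begin{equation}\label{dens}
\langle O^\dagger O\rangle=\int d^4x\,\mathcal R_\lambda(x),
\qquad \mathcal R_\lambda=\re\big(\tilde A^*_\mu\mathcal J^\mu\big).
\end{equation}

The density $\mathcal R_\lambda$ is gauge invariant and covariant. Hence $\mathcal R_+-\mathcal R_-$ is a pseudoscalar, which by (ii) is built from $k$, $u$, $T$ and their derivatives. In the local rest frame the first derivatives comprise scalars, polar vectors, the symmetric shear tensor and the axial vector $\Om$. The only pseudoscalar with at most one derivative is $\hat{\bm k}\cdot\Om$. Therefore
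\begin{equation}\label{master}
\omega\frac{d(N_+-N_-)}{d^3k}=\frac{e^2}{(2\pi)^3}\int d^4x\;G(\nu)\,\Phi(\nu)\,\frac{k\cdot\Omega}{\nu}.
\end{equation}
Here $G$ is the value of $\mathcal R_\lambda$ in a uniform fluid, and $\Omega^\mu$ equals $(0,\Om)$ in the local rest frame. Both $G$ and $\Phi$ also depend on the local temperature. Adding a covariant divergence to $\mathcal R_\lambda$ cannot change $\Phi$, because no axial vector can be formed from $k$ and $u$ alone.

The function $\Phi$ is the same for all flows, so we may calculate it in the simplest one. Take the state $\exp[-(H-\Omega J_y)/T]$ to first order in $\Omega$. It has constant temperature and velocity $\bm v=\Omega\,\hat{\bm y}\times\bm x$. Send the wave along the axis, $\bm A=\ep\,e^{i\theta}$ with $\theta=\omega(y-t)$. Then
\begin{equation}\label{kin}
\hat{\bm y}\times\ep=-i\lambda\ep,\qquad \bm v\cdot\ep=i\lambda\Omega\,\bm x\cdot\ep .
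\end{equation}

By axial symmetry, the retarded current which this wave induces on the axis is proportional to its electric field $\bm E=i\omega\bm A$:
\begin{equation}\label{ohm}
\bm j=\sigma_\lambda\bm E,\qquad \sigma_\lambda=\sigma(\omega)+\lambda\Omega\,\sigma_1(\omega).
\end{equation}
Only the product $\lambda\Omega$ enters, since reflection in a plane containing the axis reverses both factors. The function $\sigma$ is the conductivity of the static plasma at light-like momentum.

Time reversal combined with a rotation by $\pi$ about a transverse axis preserves the state and maps $A$ to $A^*$. The coefficient of $\bm A$ in the advanced response is therefore the complex conjugate of $i\omega\sigma_\lambda$. The retarded minus the advanced response is $i\langle[\bm j,O^\dagger]\rangle$, so $\langle[\bm j,O^\dagger]\rangle=2\omega\,\re\sigma_\lambda\,\bm A$ on the axis. The operator $O^\dagger$ raises $H-\Omega J_y$ by $\omega-\lambda\Omega$. Cyclicity of the trace then gives the familiar thermal factor of a rotating body (cf.\ \cite{tuchin,fangpu}),
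\[
\bm{\mathcal J}=2\omega\,n(\omega-\lambda\Omega)\,\re\sigma_\lambda\,\bm A .
\]
Finally, $\psi=-\bm v\cdot\ep/\omega$, so (\ref{At}) and (\ref{kin}) give $\tilde{\bm A}=(1+\lambda\Omega/\omega)\bm A$ on the axis. Multiplying the two expressions and expanding in $\Omega$, we find
\begin{equation}\label{kubo}
G=2\nu n\,\re\sigma(\nu),\qquad
\Phi=\frac{1+n}{T}+\frac1\nu+\frac{\re\sigma_1(\nu)}{\re\sigma(\nu)} .
\end{equation}
Equations (\ref{master}) and (\ref{kubo}) hold at any coupling.

The term $1/\nu$ comes from the frame dependence of the polarization vector, as does the side jump in chiral kinetic theory \cite{chen}. It can be checked on a dilute gas of isotropic oscillators, whose polarizability $\kappa(\omega)$ is unaffected by the rotation of the gas. A dipole density $\bm d=\kappa\bm E$ carries the current $\partial_t\bm d+\nabla\times(\bm d\times\bm v)$, which equals $-i(\omega-\lambda\Omega)\bm d$ on the axis. So $\sigma_1=-\sigma/\omega$, and (\ref{kubo}) gives $\Phi=(1+n)/T$. This is the correct result, because the oscillator mode that radiates helicity $\lambda$ along the axis has occupation number $n(\omega-\lambda\Omega)$.

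\section{Soft photons at arbitrary coupling}

At low frequency the response (\ref{ohm}) of a conducting plasma is governed by hydrodynamics. We use its ordinary derivative expansion, with $0<\sigma(0)<\infty$. Long-time tails, which are suppressed at large $N_c$, are not included.

By charge conjugation the wave does not change $u$ or $T$ in linear order. The only slow variables it could excite are the comoving charge densities, and these vanish through first order in $\Omega$. Indeed, an induced density is the sum of two terms. The first is its value in a uniform flow with the local velocity $\bm v$. It is zero because a light wave is transverse in every inertial frame. The second is proportional to $\Omega$ and independent of the transverse coordinates. It is zero because a scalar with $J_y=\pm1$ vanishes on the axis.

The current is therefore a local series in derivatives of the field, with no diffusion pole. On the wave we have $\partial_y=-\partial_t$ and $\bm B=\hat{\bm y}\times\bm E$, so on the axis the series reduces to
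\[
\bm j=\sum_{l\ge0}\partial_t^{\,l}\big(b_l\bm E+c_l\,\Om\times\bm E\big)
\]
with real $b_l$ and $c_l$. By (\ref{kin}), $\sigma_1=-i\sum_l c_l(-i\omega)^l$. Its constant term is imaginary, so $\re\sigma_1=O(\omega)$, while $\re\sigma=\sigma(0)+O(\omega^2)$. Since $(1+n)/T=1/\nu+1/(2T)+O(\nu)$, Eq.~(\ref{kubo}) gives (\ref{soft}).

The conductivity has cancelled from both leading terms. They apply when $\nu$ is large compared with the flow gradients and small compared with $T$ and the microscopic relaxation rates. Thus no value of the coupling makes the global polarization of a rigidly rotating plasma vanish.

\section{Polarization and dynamics of the strongly coupled liquid}

At higher energies $\sigma_1$ depends on the dynamics. We calculate it for a plasma dual to an asymptotically AdS black brane of two-derivative Einstein--scalar gravity. The current is dual to a Maxwell field with Lagrangian $-\frac14ZF^2$, where $Z$ may depend on the scalars. This class contains $\mathcal N=4$ Yang--Mills theory at large $N_c$ and large coupling, as well as nonconformal models fitted to QCD thermodynamics. We take the duality and its real-time prescription \cite{son} as given.

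To first order in $\Omega$ the rotating brane is
\begin{equation}\label{metric}
ds^2=e^{2\mathcal A(r)}\Big[-f\,dt^2+(d\bm x-h\,\bm v\,dt)^2+\frac{dr^2}{f}\Big],\qquad h=1-f(r).
\end{equation}
The boundary is at $r=0$, where $f=1$, and the horizon is at the simple zero of $f$. For constant $\bm v$, (\ref{metric}) is a boost of the static brane. For $\bm v=\Om\times\bm x$ the only nonzero derivative of $\bm v$ is a constant antisymmetric tensor. By rotation and parity invariance it cannot enter the linearized scalar, vector or symmetric tensor equations, so (\ref{metric}) is still a solution (cf.\ \cite{bhmr}). Its horizon rotates with angular velocity $\Omega$.

Put $g=Ze^{\mathcal A}$, $\bm B=\nabla\times\bm A$, and
\[
\mathcal E_i=F_{ti}+hv^jF_{ji},\qquad \mathcal E_r=F_{tr}+hv^jF_{jr},\qquad \mathcal F_i=F_{ri}.
\]
The Lagrangian density is $\frac12g\,(\bE^2/f+\mathcal E_r^2-\bm B^2-f\bm{\mathcal F}^2)$. Varying $A_t$, $A_r$ and $\bm A$ gives
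\begin{align}
&\partial_r(g\mathcal E_r)+(g/f)\,\nabla\cdot\bE=0,\label{m1}\\
&(\partial_t+h\,\bm v\cdot\nabla)\mathcal E_r+f\,\nabla\cdot\bm{\mathcal F}=0,\label{m2}\\
&\partial_r(gf\bm{\mathcal F}+gh\,\mathcal E_r\bm v)
=(g/f)\big[\partial_t\bE+h\nabla\times(\bE\times\bm v)\big]+g\nabla\times\bm B.\label{m3}
\end{align}
The boundary current is $\bm j=\lim_{r\to0}gf\bm{\mathcal F}$.

Let $s=(\bm v\cdot\ep)e^{i\theta}$, which is of first order in $\Omega$. We seek the solution in the form
\begin{equation}\label{ansatz}
A_t=0,\qquad \bm A=a(r)\,\ep\,e^{i\theta},\qquad A_r=\frac{i}{\omega}\,s\,a'(r),\qquad a(0)=1 .
\end{equation}
By (\ref{kin}), $\nabla s=i\lambda\Omega\,\ep\,e^{i\theta}+i\omega s\,\hat{\bm y}$. To first order this gives
\begin{align*}
\bE&=-i\omega a\,(\ep\,e^{i\theta}+hs\,\hat{\bm y}), & \mathcal E_r&=fa's,\\
\bm{\mathcal F}&=a'\big[(1+\lambda\Omega/\omega)\,\ep\,e^{i\theta}+s\,\hat{\bm y}\big], & \nabla\times\bm B&=\omega^2\bm A,
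\end{align*}
and $\nabla\times(\bE\times\bm v)=-\Om\times\bE=i\lambda\Omega\bE$.

Equation (\ref{m2}) now holds identically. Equation (\ref{m1}) and the $y$ component of (\ref{m3}) both reduce to $s$ times the static equation
\begin{equation}\label{radial}
(gfa')'+\omega^2\,\frac{gh}{f}\,a=0 ,
\end{equation}
so they hold to the required order. The transverse part of (\ref{m3}) is
\[
\Big(1+\frac{\lambda\Omega}{\omega}\Big)(gfa')'+\omega(\omega-\lambda\Omega)\frac{gh}{f}\,a=0 .
\]
To first order this is (\ref{radial}) with $\omega$ replaced by $\omega-\lambda\Omega$.

The horizon condition undergoes the same shift. Adding the pure gauge $d(sa/i\omega)$ brings (\ref{ansatz}) to the form
\[
A=a\,e^{i\theta}\big[(1+\lambda\Omega/\omega)\,\ep\cdot d\bm x+(\bm v\cdot\ep)(dy-dt)\big].
\]
Let $r_*=\int dr/f$, and let $\varphi$ be the azimuth about the axis. The coordinates $\tilde t=t-r_*$ and $\tilde\varphi=\varphi-\Omega r_*$ are regular on the future horizon. In them $\ep\cdot\bm x=e^{i\lambda\Omega r_*}\ep\cdot\tilde{\bm x}$, and the singular terms proportional to $dr_*$ cancel by (\ref{kin}). So $A$ is regular precisely when $a\propto e^{i(\omega-\lambda\Omega)r_*}$ at the horizon.

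Hence $a$ is the static infalling solution at frequency $\omega-\lambda\Omega$. The static conductivity is given by $i\omega\sigma(\omega)=\lim_{r\to0}ga'$, so the current on the axis is
\[
\bm j=\Big(1+\frac{\lambda\Omega}{\omega}\Big)\,i(\omega-\lambda\Omega)\,\sigma(\omega-\lambda\Omega)\,\bm A
=\sigma(\omega-\lambda\Omega)\,\bm E+O(\Omega^2).
\]
We conclude that
\begin{equation}\label{shift}
\sigma_1=-\frac{d\sigma}{d\omega},
\end{equation}
and inserting this in (\ref{kubo}) gives (\ref{strong}).

A rotational Doppler shift of the response was assumed by Player in the optics of spinning dielectrics, where Coriolis forces are known to correct it \cite{player}. It is not a kinematic identity: the oscillator gas considered above violates it. For the holographic liquid it follows from the field equations, whatever the functions $f$ and $g$ are.

Equation (\ref{strong}) implies a sum rule for the whole fireball. Multiply (\ref{master}) by $k^\mu$ and integrate with $d^3k/\omega$, evaluating this invariant integral in the rest frame of each fluid element. The angular integral gives $(4\pi/3)\,\Omega^\mu$. The energy integral is
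\[
\int_0^\infty\nu^2G\,\Phi\,d\nu=-\int_0^\infty\nu^4\frac{\partial}{\partial\nu}\frac{G}{\nu^2}\,d\nu=4\int_0^\infty\nu\,G\,d\nu .
\]
There are no boundary terms, since $G(0)=2T\sigma(0)$ is finite and $G$ falls exponentially. The number of photons produced per unit four-volume is $\Gamma=(e^2/2\pi^2)\int\nu G\,d\nu$. Thus, averaging over all thermal photons,
\begin{equation}\label{sum}
\langle\lambda k^\mu\rangle=\frac43\,\frac{\int d^4x\,\Gamma\,\Omega^\mu}{\int d^4x\,\Gamma}.
\end{equation}
The left side is the mean Pauli--Lubanski vector of a photon. The coefficient $4/3$ does not depend on the temperature, the equation of state or the bulk coupling $Z$, and the flow may be relativistic.

\section{Comparison with the ideal gas}

For $\mathcal N=4$ theory Caron-Huot et al.\ \cite{ckmsy} solved (\ref{radial}) and found $\re\sigma\propto|H(w)|^{-2}$, where
\[
H(w)={}_2F_1\Big(1-\tfrac{1+i}{2}w,\;1+\tfrac{1-i}{2}w;\;1-iw;\;-1\Big),\qquad w=\frac{\nu}{2\pi T}.
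\]
Equations (\ref{kubo}) and (\ref{shift}) therefore give the polarization in closed form,
\begin{equation}\label{closed}
\Phi=\frac{1+n}{T}+\frac1\nu+\frac1{\pi T}\,\re\frac{H'(w)}{H(w)} .
\end{equation}
Their expansion $\re\sigma\propto1-\pi^2w^2/12+O(w^4)$ yields
\[
\Phi=\frac2\nu+\frac1{2T}+\frac{\nu}{8T^2}+O(\nu^3),
\]
in agreement with (\ref{soft}). It also shows that the constant in the lower bound of (\ref{bounds}) cannot be improved.

The sign of the last term of (\ref{closed}) is not evident, so we prove (\ref{bounds}) from the radial equation. In units $\pi T=1$ we have $h=r^4$ and $g\propto1/r$. Introduce $\xi=\int_0^r r^2dr/(1-r^4)$. In the rest of this section primes denote $d/d\xi$. Equation (\ref{radial}) becomes
\begin{equation}\label{horn}
(ra')'+\omega^2ra=0,\qquad r'=r^{-2}-r^2,\qquad 0<\xi<\infty .
\end{equation}
We now normalize $a\to e^{i\omega\xi}$ at infinity. The corrections to this form are exponentially small in $\xi$. Put
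\[
U=|a|^2,\qquad V=rU,\qquad \Theta=\arg a(\xi)-\arg a(0).
\]
Conservation of the flux, $r\,\mathrm{Im}(a^*a')=\omega$, gives $\Theta'=\omega/V$ and $\re\sigma\propto1/U(0)$. Hence (\ref{bounds}) is equivalent to
\begin{equation}\label{goal}
0<\omega\,\partial_\omega\ln U(0)<2 .
\end{equation}

We first express this derivative as an integral. The function $b=\omega\,\partial_\omega a$ obeys (\ref{horn}) with $-2\omega^2ra$ on the right side. The function $a_0=\sqrt U\sin\Theta$ is a real solution of (\ref{horn}), with $a_0=0$ and $ra_0'=\omega/\sqrt U$ at $\xi=0$. Therefore
\[
\big[r(a_0b'-a_0'b)\big]'=-2\omega^2r\,a\,a_0 .
\]
Multiply by $e^{-i\arg a(0)}$, take the real part and integrate from $0$ to $X$. The bracket then equals $-\omega\,\re[b(0)/a(0)]$ at the lower end. At the upper end $b\simeq i\omega\xi a$, and the bracket equals $-\omega\sin^2\Theta(X)+o(1)$. The right side gives $-\omega\int_0^XV^2\,d(\sin^2\Theta)$. Integrating by parts and using $V(\infty)=1$, we obtain
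\begin{equation}\label{ident}
\omega\,\partial_\omega\ln U(0)=2\int_0^\infty\sin^2\Theta\;(V^2)'\,d\xi .
\end{equation}
Here $V^2$ runs from $0$ to $1$. Since $\Theta$ is strictly increasing, $0<\sin^2\Theta<1$ except at isolated points. So (\ref{goal}) follows once we show that $V'\ge0$.

For this we use a comparison argument of the kind known from the theory of Bessel functions \cite{hartman}.

\emph{Lemma.} Let $Y''+KY=I$ on $(0,\infty)$, with $Y,Y'\to0$ at infinity. Suppose that $K$ is nonincreasing with a positive limit, and that $I/K$ is nonincreasing and tends to zero. Then $Y\ge0$.

To prove it, fix $\xi_0$ and solve $\zeta''+K\zeta=0$ with $\zeta(\xi_0)=0$, $\zeta'(\xi_0)=1$. Since $(\zeta'^2+K\zeta^2)'=K'\zeta^2\le0$, the function $\zeta$ is bounded and $|\zeta'|\le1$. Integrating $(\zeta Y'-\zeta'Y)'=\zeta I$ gives
\[
Y(\xi_0)=\int_{\xi_0}^\infty\frac IK\,(1-\zeta')'\,d\xi=-\int_{\xi_0}^\infty(1-\zeta')\Big(\frac IK\Big)'d\xi\ge0 .
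\]

We apply the lemma twice. First put $\gamma=r'/r$ and
\[
Q=-rU',\qquad S=r(|a'|^2+\omega^2U),\qquad D=r(|a'|^2-\omega^2U).
\]
Equation (\ref{horn}) gives $Q'=-2D$, $D'=2\omega^2Q-\gamma S$ and $S'=-\gamma D$. Hence
\[
Q''+4\omega^2Q=2\gamma S,\qquad (\gamma S)'=\gamma'S-\gamma^2D\le(\gamma'+\gamma^2)S=\frac{r''}{r}S<0 .
\]
We used $|D|\le S$ and the fact that $r'$ decreases. Since $\gamma S\to0$, the lemma gives $Q\ge0$. So $U$ is nonincreasing.

Next, $\sqrt r\,a$ solves a Schr\"odinger equation with squared wave number $\omega^2+W$, where
\[
W=-\frac{\gamma'}2-\frac{\gamma^2}4=\frac{(1-r^4)(5+3r^4)}{4r^6}
\]
is positive and decreases to zero. Its squared modulus $V$ therefore satisfies
\[
V'''+4(\omega^2+W)V'=-2W'V .
\]
Take $Y=V'$, $K=4(\omega^2+W)$ and $I=-2W'V$. Then
\[
\frac IK=\frac U2\cdot\frac{W}{\omega^2+W}\cdot\Big(-\frac{rW'}{W}\Big),\qquad
-\frac{rW'}{W}=\frac4{r^2}+\Big(\frac1{r^2}-r^2\Big)\frac{10-6r^4}{5+3r^4}.
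\]
All three factors of $I/K$ are positive and nonincreasing, and the second tends to zero. The lemma gives $V'\ge0$, which completes the proof of (\ref{bounds}).

\section{Expectations for RHIC and the LHC}

Choose the $y$ axis along the angular momentum of the collision, normal to the reaction plane. Photons emitted on opposite sides of this plane have opposite mean helicities, so their spins point the same way. For a slowly moving fluid their global polarization at energy $\nu$ is $\langle\lambda\hat k_y\rangle=\Phi\,\Omega_y/3$. For relativistic flow one should use (\ref{master}) or the $y$ component of (\ref{sum}).

Hyperon polarization also receives contributions from shear and temperature gradients \cite{shear}. By (\ref{master}), the helicity of real photons receives none at first order. It measures the vorticity itself, weighted by the emission rate over the whole history of the fireball.

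To set the scale, take $\Omega=6$ MeV, the value inferred in \cite{star} as an average over beam energies. At the highest energies, where neglect of the net baryon density is best justified, the vorticity inferred from hyperons is smaller. For $T=300$ MeV and $\nu=1$ GeV, Eq.~(\ref{bounds}) puts the polarization along the axis between about $2.7\%$ and $3.9\%$. The ideal gas value is $2.1\%$. Photons of nonthermal origin will dilute the signal.

\section{Conclusion}

Rigid rotation of a strongly coupled liquid does convert angular momentum into the spin of the emitted photons. The soft part of the effect is the same at every coupling, so vanishing global polarization cannot serve as the signature of strong coupling proposed in \cite{troshin}. The holographic liquid makes a definite prediction instead: the polarization follows from the slope of the unpolarized spectrum through (\ref{strong}) and obeys the sum rule (\ref{sum}).

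These results concern photons from a neutral plasma at first order in gradients. Equations (\ref{soft}), (\ref{master}) and (\ref{kubo}) apply to QCD under the stated hydrodynamic assumptions, while (\ref{strong}), (\ref{bounds}) and (\ref{sum}) rely on the gravity dual. Corresponding results for hyperons and for finite baryon density remain to be found.

\end{document}
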